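\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathrm{index}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Cw}{C_{\mathrm{w}}}
\newcommand{\cH}{\mathcal{H}}

\title[A short proof of the Roe-Higson type index theorem]
{A short proof of the Roe-Higson type index theorem for Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complete Riemannian manifold $M$ be cut in two by a compact hypersurface $N$.
Seto attached to a graded Dirac operator $D$ and an invertible matrix $\phi$
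over the algebra $\Cw(M)$ a class $\Ind(\phi,D)$ in $K_1$ of the Roe algebra.
He showed that Roe's cyclic cocycle, evaluated on this class,
computes the index of a Toeplitz operator on $N$.
We give a short proof of this theorem in its full generality.
The proof needs no model calculation on a cylinder and no cutting and pasting.
We show that the cutoff to one half of $M$, transported to the domain of $D$,
is a compact perturbation of an explicit operator which acts on boundary values
as a spectral projection. The theorem then follows from the snake lemma.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M=M^+\cup M^-$ be a complete Riemannian manifold whose two halves meet in
their common boundary $N$, a compact hypersurface.
Such a partition gives a cyclic $1$-cocycle $\zeta$ on a dense subalgebra of the
Roe algebra $C^*(M)$.
Roe \cite{Roe} showed that $\zeta$, paired with the odd index class of a Dirac
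operator on $M$, computes the index of a graded Dirac operator on $N$.
Higson \cite{Hig} found a simpler proof.

When $M$ has even dimension, that index is zero.
Seto obtained a nontrivial formula for this case, first for surfaces
\cite{SetoSurf} and then in general \cite{Seto}.
He introduced the $C^*$-algebra $\Cw(M)$ generated by the bounded smooth
functions with bounded gradient.
A graded Dirac operator $D$ gives a class $[D]\in KK(\Cw(M),C^*(M))$, and its
Kasparov product with an invertible matrix $\phi$ over $\Cw(M)$ is an index class
$\Ind(\phi,D)\in K_1(C^*(M))$.
The purpose of this paper is to give a short proof of his theorem.

\begin{mthm}[Seto; see Theorem \ref{thm}]
Let $D$ be the Dirac operator of a graded Clifford bundle over a partitioned
manifold $M$. For every $\phi\in GL_l(\Cw(M))$,
\[
\langle \Ind(\phi,D),\zeta\rangle=-\frac{1}{8\pi i}\,\ind(T_{\phi|_N}),
\]
where $T_{\phi|_N}$ is the Toeplitz operator on $N$ with symbol $\phi|_N$.
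\end{mthm}

We assume neither bounded geometry nor a product structure near $N$.
The same argument gives Seto's cohomological formula.
Here $\Pi$ is the characteristic function of $M^+$ and $\epsilon$ is the grading.

\begin{mcor}[see Corollary \ref{cor}]
If $\phi:M\to GL_l(\mathbb{C})$ is smooth and $\phi$, $\phi^{-1}$, $d\phi$ are
bounded, then
\[
\ind\left(\Pi(D+\epsilon)^{-1}
\begin{bmatrix}\phi&0\\0&1\end{bmatrix}(D+\epsilon)\Pi\right)
=\int_{S^*N}\pi^*\mathrm{Td}(TN\otimes\mathbb{C})\,
ch(\mathcal{S}^+)\,\pi^*ch(\phi).
\]
\end{mcor}

The proof has two steps. Put $A=D+m\epsilon$ and $\Phi=\mathrm{diag}(\phi,1)$.
Firstly, for large $m$, a norm estimate shows that the pairing is
$-1/8\pi i$ times the index of $\Pi A\Phi A^{-1}\Pi$.
Secondly, we write down an operator $E$ on the domain of $D$ such that
$AEA^{-1}-\Pi$ is compact.
On sections vanishing along $N$ it equals $\Pi$, and on boundary values it acts as
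the nonnegative spectral projection of a Dirac operator on $N$.
Therefore $\Phi E+1-E$ is invertible on sections vanishing along $N$,
and what remains on the quotient is the Toeplitz operator.

The only earlier proof of the Main Theorem known to us is that of \cite{Seto}.
It passes to $(D+\epsilon)^{-1}\Phi(D+\epsilon)$ by a homotopy which needs
$[|D|,\phi]$ to be bounded.
It then treats $\mathbb{R}\times N$ by a second homotopy and a calculation with
eigenfunctions of the Hilbert transformation.
Finally it reduces the general case to the cylinder by Higson's cobordism and
pasting argument.
Here the first homotopy is replaced by the norm estimate, and everything after it
by Section \ref{sec:index}.
The relative version in \cite{SetoRel} takes the Main Theorem as an input.
Partitioned index theorems for noncompact hypersurfaces can be found in
\cite{BL,HK,HW,Lyk}.

Several ingredients are borrowed.
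The representative \eqref{eq:cuntz} of the index class and the idea of conjugating
$\Phi$ by $D+\epsilon$ come from \cite{Seto}.
Resolvent integrals for commutators go back to \cite{BJ}, and making commutators
small by rescaling is familiar from $E$-theory \cite{CH}.
The extension of boundary values by $e^{-|t||B|}$ is a standard tool for boundary
problems \cite{APS,BB}.
The closest precedent for the second step is the theory of the Calder\'on
projection \cite{See,BW}, and its use by Baum, Douglas and Taylor \cite{BDT} to
identify a boundary class in $K$-homology with a Toeplitz extension.
We use none of the theorems on boundary problems in these works.
The one estimate needed to pass from $M$ to $N$ is proved in Lemma \ref{lem:R}.

\section{Preliminaries}

We write $T\sim T'$ when $T-T'$ is compact.
When matrices of size $l$ are present, all bundles are tensored with
$\mathbb{C}^l$, and we keep the same names for operators and spaces of sections.
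We also write $T\in C^*(M)$ for a matrix over $C^*(M)$.

\subsection{Partitioned manifolds and Dirac operators}
\label{sub:dirac}

\begin{dfn}
A partition of a complete Riemannian manifold $M$ is a decomposition
$M=M^+\cup M^-$ into submanifolds of codimension zero such that
$N=M^+\cap M^-=\partial M^+=\partial M^-$ is a compact hypersurface.
We write $\nu$ for the unit normal of $N$ pointing into $M^+$, and $\Pi$ for the
characteristic function of $M^+$. We put $\Lambda=2\Pi-1$.
\end{dfn}

Let $S=S^+\oplus S^-$ be a graded Clifford bundle over $M$ \cite{RoeBook}, with
grading $\epsilon$, Clifford action $c$ and Dirac operator
$D=\sum_j c(e_j)\nabla_{e_j}$. Thus $c(X)^2=-|X|^2$ and $D\epsilon=-\epsilon D$.
Since $M$ is complete, $D$ is essentially self-adjoint on $C_c^\infty(S)$
\cite{Che}. The domain of its closure is therefore
\[
\cH=\{s\in L^2(S)\,;\, Ds\in L^2(S)\text{ in the sense of distributions}\},
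\]
and we give $\cH$ the graph norm.
A bounded smooth function $f$ with bounded gradient acts boundedly on $\cH$,
and $[D,f]=c(df)$.

For $m>0$ the operator
\[
A=D+m\epsilon
\]
is self-adjoint on $\cH$ and satisfies $A^2=D^2+m^2$.
Hence $A:\cH\to L^2(S)$ is an isomorphism.

Write $H^r(N)$ for the Sobolev space of sections of $S|_N$.
By local elliptic regularity, $\cH$ embeds continuously in $H^1_{\mathrm{loc}}$.
So the trace theorem gives a bounded restriction map
\[
\gamma:\cH\to H^{1/2}(N).
\]
Put $\cH_0=\ker\gamma$.
For $s\in\cH_0$, Green's formula on $M^+$ has no boundary term, so
$D(\Pi s)=\Pi Ds$ as distributions and $\Pi s\in\cH$.
The trace of $\Pi s$ is zero, because $\Pi s$ vanishes on $M^-$. Thus
\begin{equation}
\label{eq:H0}
\Pi\text{ acts boundedly on }\cH_0,\quad\text{and}\quad
A\Pi s=\Pi As\ \text{ for } s\in\cH_0 .
\end{equation}

\subsection{The Roe algebra}

Let $\mathscr{X}$ be the algebra of bounded operators on $L^2(S)$ with smooth
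kernel and finite propagation. Its norm closure is the Roe algebra $C^*(M)$.
Bounded smooth endomorphisms of $S$ are evidently multipliers of $C^*(M)$.
We use the following standard facts; see \cite{Roe,HR}.
\begin{enumerate}[(i)]
\item If $h\in C_0(\mathbb{R})$, then $h(D)\in C^*(M)$.
\item The operator $F_D=D(1+D^2)^{-1/2}$ is a multiplier of $C^*(M)$.
\item If $T\in\mathscr{X}$, then $[\Pi,T]$ is of trace class
\cite[Lemma 1.5]{Roe}. Hence $[\Pi,T]\sim0$ for all $T\in C^*(M)$.
\end{enumerate}

\subsection{The Roe cocycle and its pairing with $K_1$}

The algebra $\mathscr{A}$ of those $T\in C^*(M)$ for which $[\Pi,T]$ is of trace
class is dense and closed under holomorphic functional calculus, so
$K_1(\mathscr{A})\cong K_1(C^*(M))$ \cite[p.~92]{Con}.
The Roe cocycle is $\zeta(T,T')=\frac14\Tr(\Lambda[\Lambda,T][\Lambda,T'])$.
Its pairing with the class of an invertible $u\in1+M_l(\mathscr{A})$ is defined by
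\[
\langle[u],\zeta\rangle
=\frac{1}{8\pi i}\cdot\frac14\Tr(\Lambda[\Lambda,u^{-1}][\Lambda,u]).
\]
We always regard $\Pi u\Pi$ as an operator on $\Pi L^2(S)$.
The next formula is due to Connes \cite{Con}; we recall the proof to fix the sign.

\begin{prp}
\label{prp:pair}
If $u\in1+M_l(C^*(M))$ is invertible, then
\[
\langle[u],\zeta\rangle=-\frac{1}{8\pi i}\,\ind(\Pi u\Pi).
\]
\end{prp}

\begin{proof}
Both sides depend only on $[u]$, so we may take $u\in1+M_l(\mathscr{A})$.
With respect to $\Pi$ and $1-\Pi$, write
$u=\left[\begin{smallmatrix}a&x\\y&*\end{smallmatrix}\right]$ and
$u^{-1}=\left[\begin{smallmatrix}a'&x'\\y'&*\end{smallmatrix}\right]$.
The entries $x,y,x',y'$ are of trace class, and
\[
\tfrac14\Tr(\Lambda[\Lambda,u^{-1}][\Lambda,u])
=\Tr(y'x)-\Tr(x'y)=\Tr(1-aa')-\Tr(1-a'a).
\]
By the usual trace formula for the index, this is $-\ind(a)$.
\end{proof}

\subsection{Toeplitz operators}

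The bundle $S^+|_N$ is a Clifford bundle over $N$ with Clifford action
$c_N(X)=c(\nu)c(X)$. Let $D_N$ be its Dirac operator and put
$P=1_{[0,\infty)}(D_N)$.
For a continuous map $\phi:N\to GL_l(\mathbb{C})$, the Toeplitz operator is
$T_\phi=P\phi P$, acting on the range of $P$ in $L^2$.

It is classical that $P$ is a pseudodifferential operator of order zero; see
\cite{BW}. So $[P,\phi]$ has order $-1$ for smooth $\phi$, and is compact for
continuous $\phi$. In particular $T_\phi$ is Fredholm.

For smooth $\phi$, the operator $\phi P+1-P$ is elliptic of order zero, since
$\phi^{-1}P+1-P$ inverts it modulo order $-1$.
Its index is therefore the same on every Sobolev space.
On $L^2$ it is triangular, with diagonal entries $T_\phi$ and $1$. Hence
\begin{equation}
\label{eq:toep}
\ind(\phi P+1-P\ \text{ on } H^{1/2})=\ind(T_\phi).
\end{equation}

Only the Corollary needs the formula of Baum and Douglas \cite[Theorem 4]{BD}:
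\begin{equation}
\label{eq:BD}
\ind(T_\phi)=\int_{S^*N}\pi^*\mathrm{Td}(TN\otimes\mathbb{C})\,
ch(\mathcal{S}^+)\,\pi^*ch(\phi).
\end{equation}
Here $\pi:S^*N\to N$ is the cosphere bundle, $\mathcal{S}^+$ is the
$1$-eigenbundle of the principal symbol of $D_N$, and the orientation and
normalizations are those of \cite{BD}.

\section{Main theorem}

\subsection{The index class}

Let $\mathscr{W}(M)$ be the algebra of bounded smooth functions on $M$ with
bounded gradient, and let $\Cw(M)$ be its uniform closure.
Regard $C^*(M)$ as a Hilbert module over itself, graded by left multiplication by
$\epsilon$. Let $\mu$ be the action of $\Cw(M)$ on it by left multiplication.
Then $1-F_D^2\in C^*(M)$, and Lemma \ref{lem:comm} below shows that
$[F_D,f]\in C^*(M)$ for $f\in\mathscr{W}(M)$, hence for $f\in\Cw(M)$.
So we have a class
\[
[D]=[C^*(M),\mu,F_D]\in KK(\Cw(M),C^*(M)).
\]
In \cite{Seto} the coefficient algebra is given the even grading defined by
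$\epsilon$, which is then removed by the canonical isomorphism
\cite[p.~119]{Bla}. The module above is the result of that identification.

\begin{dfn}[\cite{Seto}]
The index class of $\phi\in GL_l(\Cw(M))$ is
\[
\Ind(\phi,D)=[\phi]\mathbin{\hat\otimes}_{\Cw(M)}[D]\in K_1(C^*(M)).
\]
\end{dfn}

As in \cite{Seto}, the product is evaluated in Cuntz's picture
\cite{Cun}, \cite[Section 17.6]{Bla}, which we recall.
Let $\mu_\pm$ be $*$-homomorphisms from a unital $C^*$-algebra to the multiplier
algebra of a $C^*$-algebra $J$, whose difference takes values in $J$.
Then the product of $[\phi]$ with the module
$\left(J\oplus J,\ \mu_+\oplus\mu_-,\
\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\right)$ is
\begin{equation}
\label{eq:product}
\left[(1+\mu_+(\phi-1))\,(1+\mu_-(\phi-1))^{-1}\right]\in K_1(J).
\end{equation}
This formula makes sense without any separability hypothesis.

\subsection{The index theorem}

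From now on $T_\phi$ stands for $T_{\phi|_N}$.
Put $e_\pm=(1\pm\epsilon)/2$ and
\[
\Phi=\phi e_++e_-=\begin{bmatrix}\phi&0\\0&1\end{bmatrix},\qquad
\Psi=e_++\phi e_-=\begin{bmatrix}1&0\\0&\phi\end{bmatrix}.
\]

\begin{thm}
\label{thm}
Let $M$ be a partitioned manifold, and let $D$ be the Dirac operator of a graded
Clifford bundle over $M$. For every $\phi\in GL_l(\Cw(M))$,
\[
\langle\Ind(\phi,D),\zeta\rangle=-\frac{1}{8\pi i}\,\ind(T_\phi).
\]
\end{thm}

Write $GL_l(\mathscr{W}(M))$ for the group of smooth maps
$\phi:M\to GL_l(\mathbb{C})$ such that $\phi$, $\phi^{-1}$ and $d\phi$ are bounded.
For such a map $d(\phi^{-1})$ is bounded too, so $\Phi$ is an automorphism of $\cH$
and $A\Phi A^{-1}$ is a bounded invertible operator on $L^2(S)$.

\begin{cor}
\label{cor}
For $\phi\in GL_l(\mathscr{W}(M))$, the operator
$(D+\epsilon)^{-1}\Phi(D+\epsilon)$ extends boundedly to $L^2(S)$, and
\[
\ind\left(\Pi(D+\epsilon)^{-1}\Phi(D+\epsilon)\Pi\right)
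=\int_{S^*N}\pi^*\mathrm{Td}(TN\otimes\mathbb{C})\,
ch(\mathcal{S}^+)\,\pi^*ch(\phi).
\]
\end{cor}

Both statements are proved in Subsection \ref{sub:proof}.

\section{Calculation of the Kasparov product}
\label{sec:kasparov}

In this section we represent the index class by $A\Phi A^{-1}\Psi^{-1}$.
Consider the self-adjoint unitary
\[
U=\sgn(A)=(D+m\epsilon)(D^2+m^2)^{-1/2}.
\]
We have $U-F_D\in C^*(M)$, because both $(x^2+m^2)^{-1/2}$ and
$x(x^2+m^2)^{-1/2}-x(x^2+1)^{-1/2}$ belong to $C_0(\mathbb{R})$.

\begin{lem}
\label{lem:comm}
If $f\in M_l(\mathscr{W}(M))$, then $[U,f]\in C^*(M)$ and
$\|[U,f]\|\le\|c(df)\|/m$.
\end{lem}

\begin{proof}
For real $\lambda$, the resolvent
$(A+i\lambda)^{-1}=(D+m\epsilon-i\lambda)(D^2+m^2+\lambda^2)^{-1}$
lies in $C^*(M)$ and has norm at most $(m^2+\lambda^2)^{-1/2}$.
By the spectral theorem, $U$ is the strong limit of
$\frac1\pi\int_{-n}^{n}(A+i\lambda)^{-1}d\lambda$. Since $[A,f]=c(df)$, we get
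\[
[U,f]=-\frac1\pi\int_{\mathbb{R}}
(A+i\lambda)^{-1}\,c(df)\,(A+i\lambda)^{-1}\,d\lambda .
\]
This integral converges in the norm of $C^*(M)$, and
$\frac1\pi\int_{\mathbb{R}}(m^2+\lambda^2)^{-1}d\lambda=1/m$.
\end{proof}

\begin{prp}
\label{prp:rep}
If $\phi\in GL_l(\mathscr{W}(M))$ and $m>2\|c(d\phi)\|\,\|\Phi^{-1}\|$, then
$A\Phi A^{-1}\Psi^{-1}\in1+C^*(M)$ and
\[
\Ind(\phi,D)=[A\Phi A^{-1}\Psi^{-1}].
\]
\end{prp}

\begin{proof}
Put $J=C^*(M)$. Add to $(J,\mu,F_D)$ the degenerate module $(J,0,F_D)$ with the
opposite grading. The even and the odd part of the sum are both
$e_+J\oplus e_-J=J$, and the sum takes the form
\[
\left(J\oplus J,\ \mu e_+\oplus\mu e_-,\
\begin{bmatrix}0&F_D\\F_D&0\end{bmatrix}\right).
\]
Replace $F_D$ by $U$, which is a $J$-compact perturbation, and conjugate by
$U\oplus1$. We arrive at a module as in \eqref{eq:product}, with
$\mu_+(f)=Ufe_+U$ and $\mu_-(f)=fe_-$. Hence $U\Phi U\Psi^{-1}\in1+J$ and
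\begin{equation}
\label{eq:cuntz}
\Ind(\phi,D)=[U\Phi U\Psi^{-1}].
\end{equation}

Now $A=U|A|$, and $|A|=(D^2+m^2)^{1/2}$ commutes with $e_+$.
So $Ae_+A^{-1}=Ue_+U$.
Writing $\Phi=1+(\phi-1)e_+$ and moving $\phi-1$ to the left, we obtain
\[
A\Phi A^{-1}-U\Phi U=c(d\phi)\,e_+A^{-1}-[U,\phi]\,e_+U .
\]
By Lemma \ref{lem:comm}, the right side lies in $J$ and has norm at most
$2\|c(d\phi)\|/m$. This is less than $\|\Phi^{-1}\|^{-1}=\|(U\Phi U)^{-1}\|^{-1}$.
So the straight segment from $U\Phi U\Psi^{-1}$ to $A\Phi A^{-1}\Psi^{-1}$
consists of invertible elements of $1+J$.
\end{proof}

\section{Calculation of the Fredholm index}
\label{sec:index}

In this section we compute $\ind(\Pi A\Phi A^{-1}\Pi)$. Here $m>0$ is arbitrary.

\subsection{Extension of boundary values}

Use the normal geodesics to identify a neighborhood of $N$ with
$[-\delta,\delta]\times N$, so that $M^+$ corresponds to $t\ge0$.
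Use parallel transport along them to identify $S$ there with the pullback of
$S|_N$. Since $c(\nu)^2=-1$, on this collar
\[
D=c(\nu)(\partial_t-B_t),\qquad B_t=\sum_jc(\nu)c(e_j)\nabla_{e_j},
\]
where $\{e_j\}$ is a local orthonormal frame of $\{t\}\times N$.
The collar is compact, so its $L^2$ and $H^1$ norms are equivalent to those of the
product metric.

On $S|_N=S^+|_N\oplus S^-|_N$ define
\[
B=D_N\oplus\left(-c(\nu)D_Nc(\nu)^{-1}\right),\qquad Q=1_{[0,\infty)}(B).
\]
Then $Q$ commutes with $\epsilon$ and equals $P$ on $S^+|_N$.
The operator $B$ is self-adjoint and elliptic, and its Clifford action is
$c(\nu)c(X)$ on both summands. So $B_0-B$ has order zero.
We take $\|g\|_r=\|(1+|B|)^rg\|_{L^2}$ as the norm of $H^r(N)$.
As $B_t$ depends smoothly on $t$,
\begin{equation}
\label{eq:freeze}
\|(B_t-B)g\|_0\le C\left(|t|\,\|g\|_1+\|g\|_0\right).
\end{equation}

Fix $\rho\in C_c^\infty((-\delta,\delta))$ with $\rho(0)=1$.
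We extend a section $g$ over $N$ to both sides of $N$ by
\[
(Rg)(t)=\rho(t)\,e^{-|t||B|}g,
\]
and by zero outside the collar.

\begin{lem}
\label{lem:R}
\begin{enumerate}[$(i)$]
\item The operator $R:H^{1/2}(N)\to\cH$ is bounded, and $\gamma R=1$.
\item The operators $\Pi AR(1-Q)$ and $(1-\Pi)ARQ$ are compact from $H^{1/2}(N)$
to $L^2(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
By density, it is enough to prove the estimates below when $g$ is a finite sum of
eigensections of $B$. Put $w(t)=e^{-|t||B|}g$.
For $k=0,1$ and real $\lambda$ we have
$\int_{-\delta}^{\delta}t^{2k}e^{-2|t||\lambda|}dt\le C(1+|\lambda|)^{-2k-1}$.
Expanding in eigensections gives
\begin{equation}
\label{eq:w}
\int_{-\delta}^{\delta}t^{2k}\|w(t)\|_r^2\,dt\le C\|g\|_{r-k-1/2}^2
\qquad(k=0,1).
\end{equation}

(i) The function $w$ is continuous, $w(0)=g$, and
$\partial_tw=-\sgn(t)|B|w$.
So \eqref{eq:w} with $(k,r)=(0,1)$ bounds the $H^1$ norm of $Rg$ by
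$C\|g\|_{1/2}$.

(ii) If $g$ is in the range of $1-Q$, then $w(t)=e^{tB}g$ for $t\ge0$.
If $g$ is in the range of $Q$, then $w(t)=e^{tB}g$ for $t\le0$.
In either case $\partial_tw=Bw$ on the half of the collar in question, and there
\[
ARg=c(\nu)\left(\rho'w-\rho\,(B_t-B)w\right)+m\epsilon\rho w .
\]
Apply \eqref{eq:freeze}, and then \eqref{eq:w} with $(k,r)=(1,1)$ and $(0,0)$.
The squared $L^2$ norm of $ARg$ over that half is at most
\[
C\int_{-\delta}^{\delta}\left(t^2\|w(t)\|_1^2+\|w(t)\|_0^2\right)dt
\le C'\|g\|_{-1/2}^2 .
\]
Thus both operators extend boundedly to $H^{-1/2}(N)$.
The inclusion of $H^{1/2}(N)$ in $H^{-1/2}(N)$ is compact by the Rellich lemma.
\end{proof}

\subsection{The cutoff on the domain of $D$}

Multiplication by $\Pi$ does not preserve $\cH$.
However, $1-R\gamma$ maps $\cH$ into $\cH_0$. So by \eqref{eq:H0} the formula
\[
E=\Pi(1-R\gamma)+RQ\gamma
\]
defines a bounded operator on $\cH$.

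\begin{lem}
\label{lem:E}
We have $E=\Pi$ on $\cH_0$, $\ \gamma E=Q\gamma$, and $AEA^{-1}\sim\Pi$.
\end{lem}

\begin{proof}
The first two assertions follow at once from the definition and $\gamma R=1$.
By \eqref{eq:H0} we have $AE=\Pi A(1-R\gamma)+ARQ\gamma$. Therefore
\[
AE-\Pi A=\bigl((1-\Pi)ARQ-\Pi AR(1-Q)\bigr)\gamma ,
\]
which is compact from $\cH$ to $L^2(S)$ by Lemma \ref{lem:R}.
\end{proof}

\begin{rmk}
The range of the idempotent $A^{-1}\Pi A$ consists of the sections in $\cH$ which
are annihilated by $A$ on $M^-$. Their traces form a Cauchy data space.
So Lemma \ref{lem:E} plays the part of the classical comparison between the
Calder\'on projection and the spectral projection \cite{See,BW}.
\end{rmk}

\begin{prp}
\label{prp:index}
For $\phi\in GL_l(\mathscr{W}(M))$ and $m>0$, the operator
$\Pi A\Phi A^{-1}\Pi$ is Fredholm, and
\[
\ind(\Pi A\Phi A^{-1}\Pi)=\ind(T_\phi).
\]
\end{prp}

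\begin{proof}
Put $G=\Phi E+1-E$, an operator on $\cH$.
By Lemma \ref{lem:E} the following diagram commutes, and its rows are exact since
$\gamma R=1$:
\[
\begin{array}{ccccccccc}
0&\to&\cH_0&\longrightarrow&\cH&\xrightarrow{\ \gamma\ }&H^{1/2}(N)&\to&0\\[3pt]
 &&\big\downarrow\,{\scriptstyle\Phi\Pi+1-\Pi}&&\big\downarrow\,{\scriptstyle G}&&
 \big\downarrow\,{\scriptstyle\Phi Q+1-Q}&&\\[3pt]
0&\to&\cH_0&\longrightarrow&\cH&\xrightarrow{\ \gamma\ }&H^{1/2}(N)&\to&0 .
\end{array}
\]
The left arrow is invertible, with inverse $\Phi^{-1}\Pi+1-\Pi$.
The right arrow is $\phi P+1-P$ on $S^+|_N$ and the identity on $S^-|_N$.
By the snake lemma and \eqref{eq:toep}, $G$ is Fredholm and
$\ind(G)=\ind(T_\phi)$.

On the other hand, put $u=A\Phi A^{-1}$. Lemma \ref{lem:E} gives
\[
AGA^{-1}=1+(u-1)AEA^{-1}\sim u\Pi+1-\Pi .
\]
The last operator is triangular with diagonal entries $\Pi u\Pi$ and $1$.
So $\Pi u\Pi$ is Fredholm and has the same index as $G$.
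\end{proof}

\subsection{Proof of the main theorem}
\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Neither side changes under a uniformly small perturbation of $\phi$ in
$GL_l(\Cw(M))$. Since $\mathscr{W}(M)$ is dense in $\Cw(M)$, we may assume that
$\phi\in GL_l(\mathscr{W}(M))$. Choose $m$ as in Proposition \ref{prp:rep}.
The invertible operator $\Psi$ commutes with $\Pi$.
So Propositions \ref{prp:pair}, \ref{prp:rep} and \ref{prp:index} give
\begin{align*}
-8\pi i\,\langle\Ind(\phi,D),\zeta\rangle
&=\ind(\Pi A\Phi A^{-1}\Psi^{-1}\Pi)\\
&=\ind(\Pi A\Phi A^{-1}\Pi)=\ind(T_\phi).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $m=1$. The adjoint of the bounded operator $A\Phi^*A^{-1}$ extends
$A^{-1}\Phi A$. Applying Proposition \ref{prp:index} to $\phi^*$, we get
\[
\ind(\Pi A^{-1}\Phi A\Pi)=-\ind(T_{\phi^*})=\ind(T_\phi).
\]
Now use \eqref{eq:BD}.
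\end{proof}

\end{document}
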